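\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{A short proof of Starr's conjecture on commuting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starr conjectured an asymptotic formula for the number of commuting $\ell$-tuples of permutations of $n$ points with $k$ joint orbits, for $k$ of order $n^{(\ell-1)/\ell}$. Abdesselam proved it by bivariate saddle point analysis. We give a short proof for all $\ell\ge 2$. It uses one Mellin integral and one Cauchy integral, and the latter is evaluated by dominated convergence on the whole circle, without locating the exact saddle point. We obtain a one-line formula for the constants when $\ell\ge 4$, and we correct one constant when $\ell=3$. The same integral gives strict log-concavity in $k$ in this regime.
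\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Fix an integer $\ell\ge 2$. Let $A(\ell,n,k)$ count the tuples $(\sigma_1,\ldots,\sigma_\ell)$ of pairwise commuting permutations of $\{1,\ldots,n\}$ for which the group $\langle\sigma_1,\ldots,\sigma_\ell\rangle$ has $k$ orbits. As in~\cite{Abdesselam}, put
\[
\mathcal{K}_\ell:=(\ell-1)!\ \zeta(2)\cdots\zeta(\ell)\ ,
\]
\[
\mathscr{S}_\ell(n,k):=-\ell\,k\ln k+k\left((\ell-1)\ln n-\ell\ln(\ell-1)+\ell+\ln\mathcal{K}_\ell\right)\ .
\]
Call a sequence of integers $(k_n)$ \emph{typical} if $k_n\sim s\,n^{(\ell-1)/\ell}$ for some $s\in(0,\infty)$. The next three theorems establish Starr's conjecture~\cite[Conj. 2.3]{Starr}. They are due to Abdesselam~\cite[Thms. 1.1--1.3]{Abdesselam}, who states them for $s<1$. Our purpose is to give a simpler proof. The constants $H,I,J$ are defined in \S\ref{constsec}.

\begin{theorem}\label{thm1}
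Let $\ell\ge 4$ and $\mathscr{E}_\ell(u):=H_1u+\cdots+H_{\ell-1}u^{\ell-1}$. Along every typical sequence,
\begin{equation}\label{maineq}
A(\ell,n,k_n)\sim\frac{\sqrt{\ell-1}}{2\pi}\ (n-1)!\
\exp\left(\mathscr{S}_\ell(n,k_n)+k_n\,\mathscr{E}_\ell\left(\frac{k_n}{n}\right)\right)\ .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
For $\ell=2$, formula \eqref{maineq} holds along every typical sequence, with
\[
\mathscr{E}_2(u):=I_{1,\log}\ u\ln u+I_1u\ .
\]
\end{theorem}

\begin{theorem}\label{thm3}
For $\ell=3$, formula \eqref{maineq} holds along every typical sequence, with
\[
\mathscr{E}_3(u):=J_1u+J_{2,\log}\ u^2\ln u+J_2u^2\ .
\]
\end{theorem}

The proof also yields a quantitative form of~\cite[Cor. 1.1]{Abdesselam}.

\begin{corollary}\label{cor}
Let $\ell\ge 2$. Along every typical sequence,
\[
\frac{A(\ell,n,k_n)^2}{A(\ell,n,k_n-1)\,A(\ell,n,k_n+1)}=1+\frac{\ell+o(1)}{k_n}\ .
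\]
In particular, this ratio exceeds $1$ for large $n$.
\end{corollary}

\subsection{The constants in the main theorems}\label{constsec}

Throughout the article, logarithms are principal, $[t^j]$ extracts a Taylor coefficient at $0$, and
\[
r:=\ell-1\ ,\qquad c:=\frac{\mathcal{K}_\ell}{r}\ ,\qquad
P(w):=\zeta(w)\zeta(w-1)\cdots\zeta(w-r+1)\ .
\]
All the constants come from the elementary function
\begin{equation}\label{Veq}
V(t):=\sum_{j=0}^{r-1}B_jt^j+\frac{P'(0)-P(0)\ln t}{c}\ t^r\ ,
\qquad
B_j:=\frac{(r-1-j)!}{c}\prod_{\substack{q=1-j\\ q\neq 1}}^{\ell-j}\zeta(q)\ .
\end{equation}
Note that $B_0=1$. We also set
\[
\psi(t):=r-\frac{tV'(t)}{V(t)}\ .
\]

If $\ell\ge 4$, then $P(0)$ contains the factor $\zeta(-2)=0$, so $V$ is a polynomial. In this case we define
\begin{equation}\label{Heq}
H_j:=-\frac{1}{j(j+1)}\ [t^j]\ \psi(t)^{j+1}\qquad (j\ge 1)\ .
\end{equation}
For instance, $H_1=rB_1$ and $H_2=r^2B_2-\binom{\ell}{2}B_1^2$. Remark~\ref{rem} shows that these are the constants of~\cite{Abdesselam}.

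If $\ell=2$, we define
\[
I_{1,\log}:=-\frac{P(0)}{c}=\frac{3}{\pi^2}\ ,\qquad
I_1:=\frac{P'(0)}{c}=-\frac{3\ln(2\pi)}{\pi^2}\ .
\]

If $\ell=3$, we define
\[
J_1:=2B_1=-\frac{1}{\zeta(3)}\ ,\qquad
J_{2,\log}:=-\frac{4P(0)}{c}=-\frac{1}{\pi^2\zeta(3)}\ ,
\]
\[
J_2:=\frac{4P'(0)-4P(0)\ln 2}{c}-3B_1^2
=\frac{\ln\pi-12\,\zeta'(-1)}{\pi^2\zeta(3)}-\frac{3}{4\zeta(3)^2}\ .
\]
This corrects two misprints in~\cite{Abdesselam}. There, the last term of $\mathscr{E}_3$ appears as $J_2u$, and $J_2$ contains $-2P(0)\ln 2$ in place of $-4P(0)\ln 2$. As \S\ref{smallsec} shows, $\ln 2$ enters through $\ln(2u)$, so it must carry the same coefficient as $\ln u$.

\subsection{Outline of the proof}

Let
\[
a_m:=\sum_{\delta_1\cdots\delta_\ell=m}\delta_1^{\ell-2}\delta_2^{\ell-3}\cdots\delta_\ell^{-1}\ ,
\qquad
Z(\tau):=\sum_{m\ge 1}a_me^{-m\tau}\qquad({\rm Re}\ \tau>0)\ .
\]
We start from the formula of Bryan and Fulman~\cite{BryanF} (see also~\cite{AbdesselamBDV}), in the form
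\[
\frac{k!}{n!}\ A(\ell,n,k)=\sum_{m_1+\cdots+m_k=n}a_{m_1}\cdots a_{m_k}\ .
\]
To see why it holds, view a commuting tuple as an action of $\mathbb{Z}^\ell$. A transitive action on $\{1,\ldots,m\}$ amounts to a subgroup of index $m$, namely the stabilizer of $1$, together with a labelling of its other cosets by $2,\ldots,m$. Counting Hermite normal forms gives $ma_m$ such subgroups, hence $m!\,a_m$ transitive actions. The formula follows by counting actions on $n$ points with an ordering of their $k$ orbits.

The right-hand side is the coefficient of $e^{-n\tau}$ in $Z(\tau)^k$. Therefore, for every $t>0$,
\begin{equation}\label{cauchyeq}
A(\ell,n,k)=\frac{n!}{k!}\int_{-\pi}^{\pi}e^{n(t+i\theta)}\,Z(t+i\theta)^k\ \frac{{\rm d}\theta}{2\pi}\ .
\end{equation}

Two observations keep the analysis of \eqref{cauchyeq} short. First, $Z(\tau)$ dominates $e^{-\tau}(1-e^{-\tau})^{-r}$ coefficient by coefficient. This gives a single integrable majorant for the rescaled integrand, so there is no division into major and minor arcs. Second, $t$ only has to be close to the saddle point, so we may choose it explicitly. We take $t=rk/n$ for $\ell=2,3$, and the sum of a convergent Lagrange series for $\ell\ge4$. Consequently we need no log-convexity lemma, no asymptotics for derivatives of $Z$, and no reversion of series containing logarithms.

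We estimate $Z$ in \S\ref{Zsec}, evaluate \eqref{cauchyeq} in \S\ref{saddlesec}, and choose $t$ in \S\ref{largesec} and \S\ref{smallsec}. Corollary~\ref{cor} is proved in \S\ref{concsec}. We take for granted only classical facts about $\Gamma$ and $\zeta$, and the Lagrange inversion theorem.

\subsection{Related work}

The word ``typical'' is justified by the central limit theorem of Abdesselam and Starr~\cite{AbdesselamS}. For $\ell\ge3$, the only earlier proof of \eqref{maineq} known to us is that of~\cite{Abdesselam}. It estimates a double contour integral on major and minor regions of a torus, and then expands the exact saddle point. That article also derives complete expansions for a general family of multiple sums. We neither use nor reprove this general result.

The single integral \eqref{cauchyeq} already underlies Starr's heuristics~\cite{Starr}. The work closest to ours in method is his article~\cite{StarrLD}, which treats $\ell=2$, including log-concavity, over a much wider range of $k$. It works at the exact saddle point, splits the circle into arcs, and rederives Theorem~\ref{thm2} from the modularity of Dedekind's eta function. Li and Starr~\cite{LiS} raise the question of extending that approach to $\ell\ge 3$.

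Our tools are standard. Saddle point analysis of large powers is treated in~\cite{Daniels,Gardy,FernandezM}, and the Gaussian correction for a radius near the saddle point appears in Hayman's theorem~\cite{Hayman}. Lemma~\ref{mellinlem} is an instance of the Mellin method~\cite{FlajoletGD}, and the expansion it gives is known~\cite{BringmannFH,Abdesselam}. The lower bound $a_m\ge m^{\ell-2}$ behind Lemma~\ref{boundlem} also drives the arc estimates in~\cite{AbdesselamS,Abdesselam,StarrLD}.

Log-concavity for all $k$ was conjectured by Heim and Neuhauser~\cite{HeimN} for $\ell=2$, and by Abdesselam~\cite{AbdesselamAC} in general. For $\ell=2$ it is now known to fail at small $k$~\cite{StarrSmall,CharltonHS}.

\section{Two estimates for the $Z$ function}\label{Zsec}

\begin{lemma}\label{mellinlem}
Uniformly in the sector $|\arg\tau|\le\frac{\pi}{4}$, we have
\[
Z(\tau)=c\,\tau^{-r}V(\tau)+O(|\tau|^{1/2})\ .
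\]
\end{lemma}

\noindent{\bf Proof:}
For ${\rm Re}\ w>r$, the series $\sum_m a_mm^{-w}$ converges absolutely to $\zeta(w+1)P(w)$. The formula $e^{-\tau}=\frac{1}{2\pi i}\int_{{\rm Re}\,w=\ell}\Gamma(w)\tau^{-w}\,{\rm d}w$, valid for ${\rm Re}\ \tau>0$, thus gives
\[
Z(\tau)=\frac{1}{2\pi i}\int_{{\rm Re}\,w=\ell}\Gamma(w)\,\zeta(w+1)\,P(w)\,\tau^{-w}\ {\rm d}w\ .
\]
As $|{\rm Im}\ w|\to\infty$ in a vertical strip, both $|\zeta(w)|$ and $e^{\pi|{\rm Im}\,w|/2}|\Gamma(w)|$ grow at most polynomially (see~\cite{Titchmarsh}). Moreover, $|\tau^{-w}|\le|\tau|^{-{\rm Re}\,w}e^{\pi|{\rm Im}\,w|/4}$. These bounds justify the above exchange of sum and integral. They also allow us to shift the line to ${\rm Re}\ w=-\frac12$, where the integral is $O(|\tau|^{1/2})$.

The only possible poles crossed are $r,r-1,\ldots,0$. At $w=r-j$, with $0\le j<r$, exactly one zeta factor is singular, and the residue is $cB_j\tau^{j-r}$. Near $w=0$ we have
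\[
\Gamma(w)\zeta(w+1)=\left(\frac1w-\gamma+O(w)\right)\left(\frac1w+\gamma+O(w)\right)=\frac{1}{w^2}+O(1)\ ,
\]
where $\gamma$ is Euler's constant, so the residue is $P'(0)-P(0)\ln\tau$. By \eqref{Veq}, the residues add up to $c\,\tau^{-r}V(\tau)$.
\qed

\medskip
As $\tau\to0$ in the sector, \eqref{Veq} shows that $V(\tau)-1$, $\tau V'(\tau)$ and $\tau^2V''(\tau)$ tend to $0$. With $W(\tau):=-r\ln\tau+\ln V(\tau)$, we therefore have
\begin{equation}\label{Weq}
Z(\tau)=c\,e^{W(\tau)+O(|\tau|^{r+1/2})}\ ,\qquad
\tau W'(\tau)=-\psi(\tau)\to-r\ ,\qquad
\tau^2W''(\tau)\to r\ .
\end{equation}

\begin{lemma}\label{boundlem}
There is an $\eta>0$ such that, for all small enough $t>0$ and all $\theta\in[-\pi,\pi]$,
\[
|Z(t+i\theta)|\le Z(t)\ \exp\left(-\eta\min\left(\frac{\theta^2}{t^2},1\right)\right)\ .
\]
\end{lemma}

\noindent{\bf Proof:}
Let $Y(\tau):=e^{-\tau}(1-e^{-\tau})^{-r}$. The coefficient of $e^{-m\tau}$ in $Y$ is
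\[
\prod_{q=1}^{r-1}\frac{m+q-1}{q}\le m^{r-1}\le a_m\ ,
\]
where the last step keeps only the factorization $(m,1,\ldots,1)$ in $a_m$. So $Z-Y$ has nonnegative coefficients, and the triangle inequality gives
\begin{equation}\label{trieq}
|Z(t+i\theta)|\le Z(t)-Y(t)+|Y(t+i\theta)|\ .
\end{equation}
Put $v:=\theta^2/t^2$. We have $|\sin(\theta/2)|\ge|\theta|/\pi$, and $\sinh(t/2)\le t$ for $t\le1$. Hence
\[
\frac{|Y(t+i\theta)|}{Y(t)}=\left(1+\frac{\sin^2(\theta/2)}{\sinh^2(t/2)}\right)^{-r/2}
\le\left(1+\frac{v}{\pi^2}\right)^{-1/2}\le 1-\eta_0\min(v,1)\ ,
\]
with $\eta_0:=1-(1+\pi^{-2})^{-1/2}$. The last step holds because $(1+v/\pi^2)^{-1/2}$ is convex and decreasing in $v$. Now divide \eqref{trieq} by $Z(t)$. Since $Y(t)/Z(t)\to1/c$ by Lemma~\ref{mellinlem}, and $1-x\le e^{-x}$, we may take $\eta=\eta_0/(2c)$.
\qed

\section{Univariate saddle point analysis}\label{saddlesec}

From now on, $k=k_n$ is typical, $u:=k/n$, and $n\to\infty$. Thus
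\begin{equation}\label{scaleeq}
u\to0\qquad{\rm and}\qquad ku^r\to s^\ell\ .
\end{equation}
Define
\[
\Phi(t,u):=\frac tu-r-r\ln\frac{t}{ru}+\ln V(t)\ .
\]

\begin{proposition}\label{prop}
Let $t=t_n>0$ satisfy $t\sim ru$, and suppose that
\[
y:=\sqrt{k}\left(\frac tu-\psi(t)\right)
\]
stays bounded. Then
\[
A(\ell,n,k)\sim\frac{\sqrt r}{2\pi}\ (n-1)!\
\exp\left(\mathscr{S}_\ell(n,k)+k\,\Phi(t,u)-\frac{y^2}{2r}\right)\ .
\]
\end{proposition}

\noindent{\bf Proof:}
The substitution $\theta=tx/\sqrt k$ turns \eqref{cauchyeq} into
\begin{equation}\label{spliteq}
A(\ell,n,k)=n!\times\frac{e^{nt}Z(t)^k}{k!}\times\frac{t}{2\pi\sqrt k}\int_{\mathbb{R}}f_n(x)\ {\rm d}x\ ,
\end{equation}
where
\[
f_n(x):=\mathbf{1}\left\{|x|\le\frac{\pi\sqrt k}{t}\right\}\ e^{ix\sqrt k\,t/u}\ \varphi_n(x)^k\ ,
\qquad
\varphi_n(x):=\frac{Z(t+itx/\sqrt k)}{Z(t)}\ .
\]

Fix $x$. For large $n$, the segment from $t$ to $t+itx/\sqrt k$ lies in the sector of Lemma~\ref{mellinlem}, and $t^2W''\to r$ uniformly on it. Also, $t^{r+1/2}=o(1/k)$ by \eqref{scaleeq}. So \eqref{Weq} and Taylor's formula for $W$ give
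\begin{equation}\label{phieq}
\varphi_n(x)=\exp\left(-\frac{i\psi(t)x}{\sqrt k}-\frac{rx^2}{2k}+o\left(\frac1k\right)\right)\ .
\end{equation}
It follows that $e^{-ixy}f_n(x)\to e^{-rx^2/2}$.

Next, Lemma~\ref{boundlem} gives $|f_n(x)|\le e^{-\eta\min(x^2,k)}$. Since $1/t=O(k)$ by \eqref{scaleeq}, the support of $f_n$ lies in $[-k^2,k^2]$ for large $n$. For such $n$, and all real $x$,
\begin{equation}\label{domeq}
|f_n(x)|\le\exp\left(-\eta\min\left(x^2,|x|^{1/2}\right)\right)\ .
\end{equation}
By dominated convergence, $e^{-ixy}f_n(x)\to e^{-rx^2/2}$ in $L^1(\mathbb{R})$. Hence $\int f_n=G(y)+o(1)$, where
\[
G(y):=\int_{\mathbb{R}}e^{ixy-rx^2/2}\ {\rm d}x=\sqrt{\frac{2\pi}{r}}\ e^{-y^2/(2r)}\ .
\]
As $y$ is bounded, this means that $\int f_n\sim G(y)$.

Finally, by \eqref{Weq} and Stirling's formula,
\[
\frac{e^{nt}Z(t)^k}{k!}\sim\frac{1}{\sqrt{2\pi k}}\
\exp\left(k\left[1-\ln k+\frac tu+\ln c-r\ln t+\ln V(t)\right]\right)\ .
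\]
The exponent equals $\mathscr{S}_\ell(n,k)+k\,\Phi(t,u)$, because $\mathscr{S}_\ell(n,k)=k\,[\ell-\ln k+\ln c-r\ln(ru)]$. Apart from $e^{-y^2/(2r)}$, the remaining factors in \eqref{spliteq} are
\[
n!\times\frac{1}{\sqrt{2\pi k}}\times\frac{t}{2\pi\sqrt k}\times\sqrt{\frac{2\pi}{r}}
=(n-1)!\ \frac{t/u}{2\pi\sqrt r}\sim\frac{\sqrt r}{2\pi}\ (n-1)!\ ,
\]
as required.
\qed

\section{End of the proof of the main theorem}\label{largesec}

Let $\ell\ge4$. Then $V$ is a real polynomial with $V(0)=1$, so $\psi$ is analytic at $0$ and $\psi(0)=r\neq0$. Under these conditions, the Lagrange inversion theorem~\cite[\S2.2]{deBruijn} provides a function $T$, analytic near $0$, such that $T(0)=0$ and
\[
T(u)=u\,\psi(T(u))\ ,\qquad
[u^{j+1}]\ T(u)=\frac{1}{j+1}\ [t^j]\ \psi(t)^{j+1}\quad(j\ge0)\ .
\]
The choice $t=T(u)$ is real and satisfies $t\sim ru$ and $y=0$, so Proposition~\ref{prop} applies.

It remains to expand $\Delta(u):=\Phi(T(u),u)$. Since $T(u)/(ru)$ is analytic at $0$ with value $1$, the function $\Delta$ is analytic at $0$ and $\Delta(0)=0$. The partial derivative $\partial_t\Phi=1/u-\psi(t)/t$ vanishes at $t=T(u)$. The chain rule therefore gives
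\[
u\,\Delta'(u)=u\,(\partial_u\Phi)(T(u),u)=r-\frac{T(u)}{u}\ .
\]
Comparing coefficients, we find $[u^j]\,\Delta=-\frac1j\,[u^{j+1}]\,T=H_j$ for all $j\ge1$. Thus, by \eqref{scaleeq},
\[
k\,\Delta(u)=k\,\mathscr{E}_\ell(u)+O(ku^{r+1})=k\,\mathscr{E}_\ell(u)+o(1)\ .
\]
This proves Theorem~\ref{thm1}.
\qed

\begin{remark}\label{rem}
{\rm
In~\cite[\S1.2]{Abdesselam}, the $H_j$ are built from seven auxiliary sequences $A_j,\ldots,G_j$. The first two are the coefficients of $V-tV'/r=V\psi/r$ and of $V$. The definitions of the next four then say, with $T=T(u)$, that
\[
\sum_{j\ge1}C_jt^j=\frac{rt}{\psi(t)}\ ,\qquad
\sum_{j\ge1}D_j(ru)^j=T\ ,
\]
\[
1+\sum_{j\ge1}E_jt^j=V(t)\left(\frac{r}{\psi(t)}\right)^r\ ,\qquad
1+\sum_{j\ge1}F_ju^j=V(T)\left(\frac{ru}{T}\right)^r\ ,
\]
and $\sum_{j\ge1} G_ju^j$ is the logarithm of the last series. Hence $\sum_{j\ge1}(r^{j+1}D_{j+1}+G_j)u^j=\Delta(u)$. The constants $r^{j+1}D_{j+1}+G_j$ of~\cite{Abdesselam} thus agree with \eqref{Heq}.
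}
\end{remark}

\section{Pairs and triples of permutations}\label{smallsec}

For $\ell=2,3$, we take $t=ru$ in Proposition~\ref{prop}. Then
\[
\Phi(t,u)=\ln V(t)\qquad{\rm and}\qquad y=\sqrt k\ \frac{tV'(t)}{V(t)}\ .
\]

\medskip
\noindent\underline{The case $\ell=2$:}
Here $t=u$ and $k=O(1/u)$. Both $V(u)-1$ and $uV'(u)$ are $O(u|\ln u|)$. Hence $y\to0$, and
\[
k\ln V(u)=k\,(V(u)-1)+o(1)\ .
\]
By \eqref{Veq}, $V(u)-1=\mathscr{E}_2(u)$. This proves Theorem~\ref{thm2}.
\qed

\medskip
\noindent\underline{The case $\ell=3$:}
Here $t=2u$ and $k=O(1/u^2)$. Both $V(t)-1$ and $tV'(t)$ equal $2B_1u+O(u^2|\ln u|)$. Hence $y^2=4kB_1^2u^2+o(1)$ is bounded, and $k\ln V(t)=k\,(V(t)-1-2B_1^2u^2)+o(1)$. It follows that
\[
k\ln V(t)-\frac{y^2}{4}=k\left(V(2u)-1-3B_1^2u^2\right)+o(1)\ .
\]
By \eqref{Veq}, the expression in parentheses is
\[
2B_1u+\frac{4P'(0)-4P(0)\ln(2u)}{c}\ u^2-3B_1^2u^2=\mathscr{E}_3(u)\ .
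\]
This proves Theorem~\ref{thm3}.
\qed

\section{Log-concavity}\label{concsec}

In~\cite[\S6]{Abdesselam}, log-concavity is deduced by taking a second difference of the logarithm of \eqref{maineq}. That step needs a further argument, because the difference has size $1/k$, while \eqref{maineq} only controls the error up to $o(1)$. We prove Corollary~\ref{cor} by taking differences under the integral sign instead.

Keep the value of $t$ chosen for $k$ in \S\ref{largesec} or \S\ref{smallsec}. Define $g_n$ as $f_n$, but with $\varphi_n^{k-1}$ in place of $\varphi_n^k$, and let
\[
M_j:=\int_{\mathbb{R}}g_n(x)\left(\sqrt k\,(\varphi_n(x)-1)\right)^j{\rm d}x\qquad(j=0,1,2)\ .
\]
Apply \eqref{cauchyeq} to $k-1$, $k$ and $k+1$, each time with this same $t$ and the same substitution $\theta=tx/\sqrt k$. We obtain
\begin{equation}\label{ratioeq}
\frac{A(\ell,n,k)^2}{A(\ell,n,k-1)\,A(\ell,n,k+1)}
=\frac{k+1}{k}\times\frac{\left(M_0+M_1/\sqrt k\right)^2}{M_0\left(M_0+2M_1/\sqrt k+M_2/k\right)}\ .
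\end{equation}

By \eqref{phieq}, we have $\sqrt k\,(\varphi_n(x)-1)\to-irx$ and $e^{-ixy}g_n(x)\to e^{-rx^2/2}$ for each $x$. For domination, the inequalities $|e^{i\alpha}-1|\le|\alpha|$ and $mt\le e^{mt/2}$ give
\[
\sqrt k\ |\varphi_n(x)-1|\le\frac{|x|}{Z(t)}\sum_{m\ge1}mt\,a_me^{-mt}\le|x|\ \frac{Z(t/2)}{Z(t)}\ ,
\]
and $Z(t/2)/Z(t)\to2^r$. Moreover, $|g_n|\le|f_n|^{1/2}$ for $k\ge2$, because $|\varphi_n|\le1$. By \eqref{domeq}, dominated convergence applies again, and it yields
\[
M_j=\int_{\mathbb{R}}(-irx)^j\,e^{ixy-rx^2/2}\ {\rm d}x+o(1)=(-r)^j\,G^{(j)}(y)+o(1)\ .
\]
In other words, $(M_0,M_1,M_2)=G(y)\,(1,\,y,\,y^2-r)+o(1)$, with $y$ bounded. The last fraction in \eqref{ratioeq} is therefore
\[
1+\frac{M_1^2-M_0M_2}{k\,(M_0^2+o(1))}=1+\frac{r+o(1)}{k}\ .
\]
Multiplying by $1+1/k$ proves Corollary~\ref{cor}.
\qed

\end{document}
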